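\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\size}{size}

\title{Immersion-closed classes of tournaments are well-quasi-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky and Seymour (2011) proved that tournaments are well-quasi-ordered by strong immersion. We solve the second-level problem for this order: the classes of tournaments closed under strong immersion are well-quasi-ordered by inclusion. The same holds for semicomplete digraphs, and for weak immersion. No common bound on the cutwidth of the classes is assumed. As a corollary, every immersion-monotone parameter of semicomplete digraphs has a finite universal obstruction. The corresponding statements for minors and immersions of undirected graphs are open.
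\end{abstract}

\section{Introduction and main results}

A quasi-order is a \emph{well-quasi-order} if every infinite sequence $q_1,q_2,\ldots$ has terms $q_i\leqslant q_j$ with $i<j$. The \emph{second-level problem} for a well-quasi-order asks whether its downward closed subsets are well-quasi-ordered by inclusion. If they are, it is called an \emph{$\omega^2$-well-quasi-order}. An example of Rado \cite{Rado} shows that the answer can be negative.

Robertson and Seymour \cite{GMXX,GMXXIII} proved that finite graphs are well-quasi-ordered by minors and by weak immersion. The second-level problem is open for both relations. Robertson, Seymour and Thomas \cite{RST} described the case of minors as seemingly `hopelessly difficult'; see Georgakopoulos \cite{Geo} for its connection with infinite graphs. Thomas \cite{Thomas89} settled it for graphs of tree-width at most a fixed constant. Paul, Protopapas and Thilikos \cite{PPT} showed that a positive answer for a containment relation gives every monotone parameter a finite set of obstructions, in the sense in which the grids obstruct small tree-width.

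We consider the problem for tournaments. A digraph is \emph{semicomplete} if it has no loops or parallel edges, and every two vertices are joined in at least one direction. An \emph{immersion} of $H$ in $D$ consists of an injection $\varphi:V(H)\to V(D)$ and, for each edge $uv$ of $H$, a directed path from $\varphi(u)$ to $\varphi(v)$. These paths are pairwise edge-disjoint, and none has an inner vertex in the set $\varphi(V(H))$ of \emph{branch vertices}. We write $H\leqslant D$ if there is such an immersion. This relation is also called \emph{strong immersion}; for \emph{weak immersion} the condition on inner vertices is dropped. A class of semicomplete digraphs is \emph{closed} if it contains every semicomplete digraph immersed in one of its members.

Chudnovsky and Seymour \cite{CS} proved that $\leqslant$ well-quasi-orders tournaments. Barbero, Paul and Pilipczuk \cite{BPP} extended this to semicomplete digraphs. We prove the second-level statement.

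\begin{thm}\label{thm_main}
The closed classes of semicomplete digraphs are well-quasi-ordered by inclusion.
\end{thm}

Applied to the closed classes generated by arbitrary sets, Theorem \ref{thm_main} takes the following form, which covers tournaments and weak immersion.

\begin{coro}\label{coro_sets}
Let $\mathcal S_1,\mathcal S_2,\ldots$ be sets of semicomplete digraphs. Then there are $i<j$ such that every member of $\mathcal S_i$ is immersed in some member of $\mathcal S_j$.
\end{coro}

The theorems of \cite{CS,BPP} are the case in which every $\mathcal S_i$ has one element. They are not assumed in our proof.

A function $p$ from semicomplete digraphs to nonnegative integers is \emph{monotone} if $H\leqslant D$ implies $p(H)\leqslant p(D)$. In the language of \cite{PPT}, the next corollary gives every such function a finite universal obstruction.

\begin{coro}\label{coro_obs}
For every monotone $p$ there are finitely many sequences $D^i_1\leqslant D^i_2\leqslant\cdots$ of semicomplete digraphs, $i\in[r]$, with the following property. The function $p$ is bounded on a set $\mathcal S$ if and only if each of the sequences has a term that is immersed in no member of $\mathcal S$.
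\end{coro}

Every proper closed class has bounded cutwidth \cite{CFS}, but the bound depends on the class. This dependence is the main difficulty. We turn a counterexample into a minimal bad array, in the sense of Nash-Williams. In Section \ref{sec_chains} we find nested bad arrays inside it that are more and more highly connected. Section \ref{sec_routing} contains two routing lemmas. In Section \ref{sec_main} we use them to split each highly connected part into boundedly many blocks, to which minimality applies, and to join up the immersions of these blocks.

We are not aware of an earlier treatment of the second-level problem for tournaments. Our argument does not prove the stronger property of better-quasi-ordering, and it does not settle the problems for undirected graphs.

\section{Terminology}\label{sec_term}

All digraphs are finite and loopless, and paths and trails are directed. Let $[r]:=\{1,\ldots,r\}$. We write $D[W]$ for the subdigraph induced by $W$, and $e(Y,Z)$ for the number of edges from $Y$ to $Z$. In constructing an immersion it is enough to find trails, since they can be shortened to paths.

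Given a linear ordering of $V(D)$, a \emph{back edge} goes from a later vertex to an earlier one. The \emph{width} of the ordering is the largest number of edges entering an initial segment. The \emph{cutwidth} of $D$ is the least width of an ordering. Suppose $D$ is semicomplete and the width is at most $w$. Then each vertex sends edges to all but at most $w$ later vertices, and receives edges from all but at most $w$ earlier vertices.

The following result is due to Chudnovsky, Fradkin and Seymour \cite{CFS}.

\begin{lem}\label{lem_CFS}
For every digraph $H$ there is an integer $k$ such that $H$ is immersed in every semicomplete digraph of cutwidth at least $k$.
\end{lem}

\subsection{Arrays}

For an infinite $N\subseteq\mathbb N$, let $[N]^\omega$ be the set of its infinite subsets, with the usual product topology. Put $X^-:=X\setminus\{\min X\}$. An \emph{array} is a Borel map $f$ from some $[N]^\omega$ to a countable discrete set. A \emph{restriction} of $f$ is its restriction to $[N']^\omega$ for an infinite $N'\subseteq N$. Our objects are finite, so they can be coded by integers. When one is chosen from finite data attached to $X$, we take the least suitable code. Hence all the maps below are Borel.

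An array $f$ with values in a quasi-order is \emph{bad} if $f(X)\not\leqslant f(X^-)$ for all $X$. It is \emph{good} if it has no bad restriction. By an array of subdigraphs of $f$, we mean an array $g$, defined on the domain of a restriction of $f$, such that $g(X)$ is always a subdigraph of $f(X)$. Similar phrases are read in the same way. Finite sequences are quasi-ordered by setting $(a_1,\ldots,a_p)\leqslant(b_1,\ldots,b_r)$ if $a_i\leqslant b_{\pi(i)}$ for some strictly increasing $\pi:[p]\to[r]$ and all $i\in[p]$.

We need three standard facts. The first is the Galvin--Prikry theorem \cite{GP}. The other two are due to Nash-Williams \cite{NW65,NW68}; see Simpson \cite{Simpson} for these formulations.

\begin{lem}\label{lem_arrays}\mbox{}
\begin{itemize}
\item[\bf (1)] An array with finitely many values has a constant restriction.
\item[\bf (2)] Let $f$ be a bad array of digraphs. Then there is a bad array $g$ of induced subdigraphs of $f$ such that no array of proper induced subdigraphs of $g$ is bad.
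\item[\bf (3)] If $f$ is a bad array of finite sequences, then some array of terms of $f$ is bad.
\end{itemize}
\end{lem}

By (1), finitely many good arrays $f_i$ on a common domain satisfy $f_i(X)\leqslant f_i(X^-)$ simultaneously for some $X$.

\subsection{Networks and slabs}

A \emph{network} $G$ consists of a semicomplete digraph on a set $U(G)$, called the \emph{interior}, two further vertices $s$ and $t$, and some further edges called \emph{stubs}. A stub goes from $s$ to $U(G)\cup\{t\}$, or from $U(G)$ to $t$. Stubs may be parallel. The edges leaving $s$ are numbered $1,2,\ldots$, and so are the edges entering $t$. Some stubs are declared \emph{reversible}. An edge of the interior is \emph{reversible} if its reverse is also an edge.

The \emph{size} of $G$ is its number of stubs. The \emph{type} of $G$ records the degrees of $s$ and $t$, the pairs of numbers carried by the edges from $s$ to $t$, and the numbers of the reversible stubs at $s$ and at $t$. There are finitely many types of each size.

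We write $G\leqslant G'$ if the networks have the same type, and there is an immersion fixing $s$ and $t$ with the following property. The path representing the $i$th edge at $s$ begins with the $i$th edge at $s$, and the path representing the $i$th edge at $t$ ends with the $i$th edge at $t$. This is a quasi-order. By Lemma \ref{lem_arrays}(1), a bad array of networks of bounded size has a restriction of constant type. It also has, for each $r$, a restriction in which all interiors have at least $r$ vertices, since otherwise it would have a restriction that is constant up to isomorphism.

A \emph{cut} of $G$ is a set $A\subseteq V(G)$ containing $t$ but not $s$. Let $\delta(A)$ be the set of edges entering $A$. The \emph{order} of $A$ is $d(A):=|\delta(A)|$. The function $d$ is submodular.

For cuts $A\subseteq A'$, the \emph{slab} $G[A,A']$ is obtained by identifying $A$ to $t$, identifying $V(G)\setminus A'$ to $s$, and deleting all edges with tail $t$ or head $s$. Its interior is $A'\setminus A$, and its set of stubs is $\delta(A)\cup\delta(A')$. A stub is reversible if it is reversible in $G$, and any numbering is allowed. A slab of a slab of $G$ is a slab of $G$. A slab $S$ is \emph{covered} by a slab $S'$ if $U(S)\subseteq U(S')$ and $\size(S)\leqslant\size(S')$.

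A \emph{$k$-chain} is a sequence of cuts $\{t\}=A_0\subset\cdots\subset A_r=V(G)\setminus\{s\}$, each of order at most $k$. Its \emph{cells} are the slabs $G[A_{i-1},A_i]$, and its \emph{inner cuts} are $A_1,\ldots,A_{r-1}$.

A set $K\subseteq U(G)$ is \emph{$k$-solid} if $\min\{|K\cap C|,|K\setminus C|\}\leqslant 2k$ for every cut $C$ of order at most $k$.

\begin{obs}\label{obs_solid}
Let $A$ and $A'$ be cuts of order at most $k$.
\begin{itemize}
\item[\bf (1)] If $|A'\setminus A|>2k$, then $A\subseteq A'$.
\item[\bf (2)] If $A\subset A'$ and no cut of order at most $k$ lies strictly between them, then $A'\setminus A$ is $k$-solid.
\end{itemize}
\end{obs}
\begin{proof}
Each vertex of $A\setminus A'$ is joined to each vertex of $A'\setminus A$ by an edge of $\delta(A)\cup\delta(A')$. So $|A\setminus A'|\cdot|A'\setminus A|\leqslant 2k$, which gives (1). By (1), a cut of order at most $k$ with more than $2k$ vertices of $A'\setminus A$ on each side lies strictly between $A$ and $A'$. This gives (2).
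\end{proof}

\section{Chains of cuts}\label{sec_chains}

\subsection{Linked chains}

We first show that badness passes to a slab covered by a cell. The proof adapts to arrays the method of linked orderings used in \cite{CS,BPP}, which goes back to linked tree-decompositions \cite{Thomas90}. We also need to know that linking a chain does not increase the sizes of its cells.

A chain $A_0\subset\cdots\subset A_r$ is \emph{linked} if, whenever $i<j$, every cut $C$ with $A_i\subseteq C\subseteq A_j$ has order at least $\min\{d(A_i),\ldots,d(A_j)\}$.

\begin{lem}\label{lem_link}
For every $k$-chain there is a linked $k$-chain, each cell of which is covered by a cell of the given chain.
\end{lem}
\begin{proof}
Among the $k$-chains with this covering property, choose $A_0\subset\cdots\subset A_r$ with $r$ maximum, and subject to this with $\sum d(A_l)$ minimum. Suppose linkedness fails for $i<j$. Let $C$ be a cut of minimum order between $A_i$ and $A_j$. Replace $A_i,\ldots,A_j$ by the distinct sets among $A_l\cap C$ and $A_l\cup C$, for $i\leqslant l\leqslant j$. Both of these cuts have order at least $d(C)$. By submodularity both have order at most $d(A_l)$. So we obtain a $k$-chain.

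Let $A:=A_{l-1}$, $A':=A_l$ and $Z:=A'\setminus C$, where $i<l\leqslant j$. A stub of $G[A\cap C,A'\cap C]$ that is not a stub of $G[A,A']$ goes from $Z$ to $C$. Every edge from $V(G)\setminus(A'\cup C)$ to $Z$ is a stub of the latter slab but not of the former. Moreover,
\[
e\bigl(V(G)\setminus(A'\cup C),Z\bigr)-e(Z,C)=d(A'\cup C)-d(C)\geqslant 0.
\]
Hence $G[A\cap C,A'\cap C]$ is covered by $G[A,A']$. Reversing all edges and complementing all cuts gives the same for $G[A\cup C,A'\cup C]$.

Thus the new chain has the covering property. By the maximality of $r$, the cut $C$ splits the interior of no old cell. So each old cell with upper cut $A_l$, where $i<l\leqslant j$, corresponds to one new cell, with upper cut $A_l\cap C$ or $A_l\cup C$. One of these upper cuts is $C$, whose order is less than every such $d(A_l)$. The sum of the orders has decreased, a contradiction.
\end{proof}

\begin{lem}\label{lem_cell}
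Let $k$ be an integer, and $G$ be a bad array of networks, each given with a $k$-chain. Then there is a bad array of slabs of $G$, of constant type, each covered by a cell of the given chain.
\end{lem}
\begin{proof}
We may assume that the interiors are nonempty and, by Lemma \ref{lem_link}, that the chains are linked. It suffices to find a bad array of cells. We use downward induction on a common lower bound $j$ for the orders of the inner cuts. If $j=k+1$, then there are no inner cuts, and $G$ is an array of cells. Let $j\leqslant k$. By restriction and induction, we may assume that $G$ has constant type and that every chain has an inner cut of order $j$.

Let $B_1\subset\cdots\subset B_p$ be the inner cuts of order $j$ in the chain of $G(X)$. By Menger's theorem, $G(X)[B_1,B_p]$ has edge-disjoint paths $Q_1,\ldots,Q_j$ from $s$ to $t$. Each has exactly one edge in each $\delta(B_i)$. In particular, it never leaves $B_i$ after entering it. Give the number $a$ to the edge of $Q_a$ in $\delta(B_i)$.

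The cuts $B_i$ divide $G(X)$ into slabs $S_0,\ldots,S_p$, listed from $t$ to $s$. Their stubs are numbered as above, except that the numberings of $G(X)$ are used at $t$ in $S_0$ and at $s$ in $S_p$. Each slab inherits a linked chain whose inner cuts have order greater than $j$. So we are done by induction if some array of these slabs is bad.

Suppose none is. By Lemma \ref{lem_arrays}(3), the arrays $S_0$, $S_p$ and $(S_1,\ldots,S_{p-1})$ are good. Choose $X$ such that the value of each at $X$ is at most its value at $X^-$. This immerses $S_0,\ldots,S_p$ in distinct slabs of $G(X^-)$, preserving their order, with first in first and last in last. Let $\varphi$ be the resulting map on vertices.

An edge of the interior of some $S_i$ already has a path. An edge lying in some of the sets $\delta(B_i)$ has the same number $a$ in all of them. Concatenate its paths in the slabs where it is a stub, crossing the unused slabs of $G(X^-)$ along the path $Q_a$ of that network. The resulting paths are edge-disjoint, respect the numberings of $G$, and have no branch vertex as an inner vertex.

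Each remaining edge $xy$ has $x\in U(S_i)$ and $y\in U(S_l)$ with $i<l$. We claim that $\varphi(x)\varphi(y)$ is an edge. Otherwise $\varphi(y)\varphi(x)$ is an irreversible edge entering the slab in which $S_i$ is immersed. Say it has number $a$ there. It lies on the path of the edge $f$ with number $a$ at $s$ in $S_i$. Both its ends are branch vertices, so it is that whole path, and $f=yx$. But then $f$ is reversible, although the two slabs have the same type. This proves the claim.

The edge $\varphi(x)\varphi(y)$ is so far unused, and we use it for $xy$. Hence $G(X)\leqslant G(X^-)$, a contradiction.
\end{proof}

\subsection{Thin slabs}

Let $G$ be a network of size $\theta$. A slab of $G$ is \emph{thin} if its size is less than $\theta$. A subset of $U(G)$ is \emph{exposed} if at most $20\theta$ of its vertices lie in the interior of any one thin slab. Subsets of exposed sets are exposed. We shall see in Lemma \ref{lem_attach} that the stubs can be routed to any large exposed set. The next lemma separates the thin parts of a network from the exposed parts.

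\begin{lem}\label{lem_thin}
Every network of size $\theta$ has a $\theta$-chain in which each cell is thin or has an exposed interior.
\end{lem}
\begin{proof}
We may assume $\theta\geqslant 1$. Fix a maximal $\theta$-chain $\mathcal A$. A \emph{core} is the interior of a cell of $\mathcal A$ with more than $10\theta$ vertices. Cores are $\theta$-solid. A core is \emph{below} a cut $C$ of order at most $\theta$ if at most $2\theta$ of its vertices are outside $C$. Otherwise at most $2\theta$ are inside $C$, and the core is \emph{above} $C$. By Observation \ref{obs_solid}(1), the cores below $C$ form an initial segment of the sequence of cores.

A thin slab $G[A,A']$ \emph{catches} the cores that are above $A$ and below $A'$. These form an interval of cores. The slab contains all but at most $4\theta$ vertices of each core it catches, and it catches every core of which it contains more than $2\theta$ vertices.

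Choose a family $\mathcal F$ of thin slabs with nonempty interiors, catching every core that some thin slab catches, with $\sum_{S\in\mathcal F}|U(S)|$ minimum. No member of $\mathcal F$ has its interval of cores contained in that of another. Consider two members $G[A,A']$ and $G[C,C']$, where the interval of the first begins and ends earlier. Some core is above $A$ and below $C$, so $|C\setminus A|>6\theta$ and $A\subseteq C$. Similarly $A'\subseteq C'$.

We claim that $A'\subseteq C$. We have
\[
\size G[A,A'\cap C]+\size G[A'\cup C,C']\leqslant\size G[A,A']+\size G[C,C'].
\]
Indeed, every edge counted on the left is counted on the right. An edge counted twice on the left has its head in $A'\cap C$ and its tail outside $A'\cup C$, so it is counted twice on the right. Thus one of the two slabs on the left is thin. Use it to replace the corresponding slab on the right. The union of the two interiors does not change. A core caught by the replaced slab has more than $6\theta$ vertices in this union, so it is still caught. If $A'\not\subseteq C$, then the replacement contradicts the choice of $\mathcal F$. This proves the claim.

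So there is a $\theta$-chain having all members of $\mathcal F$ among its cells. Take a maximal such chain, and let $K$ be the interior of any other cell. By Observation \ref{obs_solid}(2), $K$ is $\theta$-solid. Suppose a thin slab contains more than $20\theta$ vertices of $K$. Consider the first cut of $\mathcal A$ containing more than $2\theta$ vertices of $K$. The cell of $\mathcal A$ ending at this cut contains all but at most $4\theta$ vertices of $K$. Its interior is therefore a core caught by a thin slab, and hence by a member of $\mathcal F$. But this core has more than $16\theta$ vertices in $K$, and $K$ is disjoint from that member. This contradiction shows that $K$ is exposed.
\end{proof}

\subsection{Highly connected bad arrays}

A bad array $G$ of networks, of constant type and size $\theta$, is \emph{reduced} if no array of slabs of $G$ of constant size less than $\theta$ is bad.

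\begin{lem}\label{lem_descent}
Let $G$ be a reduced bad array, and $n\geqslant 1$. Then there are an integer $h\geqslant 1$, a reduced bad array $G^*$ of slabs of $G$, and an array $W$ of sets, such that the following hold for every $X$ in the domain of $G^*$.
\begin{itemize}
\item[\bf (1)] $U(G^*(X))\subseteq W(X)\subseteq U(G(X))$, and $W(X)$ is exposed in $G(X)$.
\item[\bf (2)] $|U(G^*(X))|\geqslant 2h$. For any two disjoint $h$-subsets of $U(G^*(X))$, there are $n$ edge-disjoint paths from the first to the second with all vertices in $W(X)$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem_cell} to the chains from Lemma \ref{lem_thin}. We obtain a bad array $G'$ of constant size $\theta'$. Since $G$ is reduced, no value of $G'$ is covered by a thin cell. So $W(X):=U(G'(X))$ is exposed.

Put $k:=\theta'+n$ and $h:=2k+1$. Apply Lemma \ref{lem_cell} to maximal $k$-chains of $G'$. This gives a bad array $G''$ whose interiors are $k$-solid in $G'$. Let $G^*$ be a bad array of slabs of $G''$ of least constant size. Restrict it so that it has constant type and its interiors have at least $2h$ vertices. Then $G^*$ is reduced.

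Let $E^+$ and $E^-$ be disjoint $h$-subsets of $U(G^*(X))$, and let $E^-\subseteq Z\subseteq W(X)\setminus E^+$. By solidity, the cut $Z\cup\{t\}$ of $G'(X)$ has order greater than $k$. At most $\theta'$ of the edges entering it are stubs. So $e(W(X)\setminus Z,Z)>n$, and (2) follows from Menger's theorem.
\end{proof}

\section{Routing in semicomplete digraphs}\label{sec_routing}

\subsection{Attaching the stubs}

Paths into a set and paths out of it form two commodities. The first part of the following proof reduces them to one. The second part is a rerouting argument of the kind familiar from the theory of disjoint paths \cite{GMXIII}.

\begin{lem}\label{lem_attach}
Let $G$ be a network of size $\theta$, and $M$ be an exposed set with $|M|>20\theta$. Partition $U(G)\setminus M$ into $L$ and $R$ so that each vertex of $L$ has at least $\theta$ out-neighbours in $M$, and each vertex of $R$ has at least $\theta$ in-neighbours in $M$. Let $\mathcal Q$ be a set of edge-disjoint paths in the interior, none starting in $L$ and none ending in $R$. Then there are edge-disjoint paths $P_f$, one for each stub $f$ that does not go from $s$ to $t$, such that:
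\begin{itemize}
\item[\bf (1)] If $f$ leaves $s$, then $P_f$ begins with $f$ and ends in $M$. If $f$ enters $t$, then $P_f$ begins in $M$ and ends with $f$.
\item[\bf (2)] $P_f$ has exactly one vertex in $M$, called its \emph{port}.
\item[\bf (3)] At most $3\theta$ members of $\mathcal Q$ share an edge with some $P_f$.
\end{itemize}
\end{lem}

A partition as in the statement always exists, since $|M|\geqslant 2\theta$ and the interior is semicomplete.

\begin{proof}
An \emph{inlet} is a trail from $s$ to $M\cup L$ with all inner vertices in $R$. An \emph{outlet} is a trail from $M\cup R$ to $t$ with all inner vertices in $L$. We first find edge-disjoint inlets and outlets, one for each stub $f$ under consideration. Call a stub \emph{hard} if it goes from $s$ to $R$, or from $L$ to $t$. Each other $f$ is itself an inlet or an outlet.

Form an auxiliary digraph on $R\cup L$, two new vertices $\sigma$ and $\tau$, and a new vertex $z_{uv}$ for each edge $uv$ from $R$ to $L$. It has the following edges of capacity $1$:
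\begin{itemize}
\item $\sigma v$, for each hard stub with interior end $v$;
\item $uv$, for each edge $uv$ within $R$, and $vu$, for each edge $uv$ within $L$;
\item $u\tau$, for each edge from $u\in R$ to $M$, and $v\tau$, for each edge from $M$ to $v\in L$;
\item $z_{uv}\tau$, for each edge $uv$ from $R$ to $L$.
\end{itemize}
It also has the edges $uz_{uv}$ and $vz_{uv}$, of infinite capacity. An integral flow from $\sigma$ to $\tau$ saturating the edges at $\sigma$ gives the required inlets and outlets.

If there is no such flow, then some $\sigma$--$\tau$ cut has capacity less than the number of hard stubs. Let its source side meet $R$ in $R'$ and $L$ in $L'$. Put $A:=L'\cup\{t\}$ and $A':=V(G)\setminus(R'\cup\{s\})$. Each edge of $\delta(A)\cup\delta(A')$ either is a stub that is not hard, or corresponds to its own edge of capacity $1$ in that cut. So $G[A,A']$ is thin. Its interior contains $M$, a contradiction.

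Next we reroute the inlets, keeping the outlets fixed. A \emph{run} is a maximal nontrivial subpath of a member of $\mathcal Q$ all of whose edges have tails in $R$. Each run ends in $M\cup L$. Only the first edge of an outlet can lie on a run. Call a run \emph{free} if it has no edge on an outlet. Choose the inlets to minimise the number of pairs of edges that are consecutive on an inlet but not on a run.

Suppose a free run $S$ has an edge on an inlet, and let $g$ be its last such edge. If $g$ is not the last edge of $S$, then the inlet continues after $g$ and departs from $S$. Replacing its remainder by the remainder of $S$ contradicts minimality. So $g$ is the last edge of both $S$ and the inlet. Hence the number of runs sharing an edge with an inlet is at most the number of inlets plus the number of outlets. Thus at most $\theta$ members of $\mathcal Q$ share an edge with an inlet. Now fix the inlets. By symmetry we can choose the outlets with the same property.

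Finally, extend each inlet ending in $L$ by an edge into $M$, and each outlet starting in $R$ by an edge from $M$. The degree conditions allow us to choose these edges distinct. They lie on no inlet or outlet, and on at most $\theta$ members of $\mathcal Q$. Shorten the trails to paths.
\end{proof}

\subsection{Excluding a digraph of small cutwidth}

In the lemma below, it is essential that the number $4c$ depends only on the cutwidth of the excluded digraph.

\begin{lem}\label{lem_exclude}
Let $H$ be a semicomplete digraph of cutwidth at most $c$, where $c\geqslant 1$. For all $w$ and $n$ there is an integer $\nu$ with the following property. Let $D$ be a semicomplete digraph with an ordering of width at most $w$, such that $H\not\leqslant D$. Let $E^+,E^-\subseteq V(D)$ be disjoint, and let $\mathcal Q$ be a set of $n$ edge-disjoint paths from $E^+$ to $E^-$ of minimum total length. Then there are no $\nu$ disjoint intervals of the ordering each meeting at least $4c$ members of $\mathcal Q$.
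\end{lem}
\begin{proof}
The union of $\mathcal Q$ is acyclic, since after deleting the edges of a cycle it would still contain $n$ such paths. Suppose there are $\nu$ intervals as described, with $\nu$ sufficiently large. After passing to a fixed fraction of them, we may assume that the same $4c$ paths meet them all. Call these paths \emph{chosen}.

\medskip
\noindent\textbf{Claim 1.} Every interval $J$ with at least $2w+2$ vertices has a vertex avoided by $2c$ chosen paths.

Otherwise any two vertices of $J$ lie on two common chosen paths. List $J$ as $v_1,\ldots,v_r$ according to a topological ordering of the union of $\mathcal Q$. Two chosen paths have subpaths from $v_i$ to $v_{i+1}$, and these have no inner vertex in $J$. At most one of them is a single edge. Another therefore leaves $J$ and returns, and so contains a back edge crossing one of the two boundaries of $J$. By acyclicity these edges are distinct for distinct $i$. Hence $r-1\leqslant 2w$, a contradiction.

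\medskip
\noindent\textbf{Claim 2.} A vertex $u$ of $Q\in\mathcal Q$ is followed on $Q$ by at most $w+n$ vertices that are later than $u$ in the ordering of $D$.

At most $w$ of these vertices fail to be out-neighbours of $u$, and $\mathcal Q$ uses at most $n$ edges leaving $u$. If the claim failed, an unused edge leaving $u$ would shorten $Q$.

\medskip
Group the intervals into consecutive \emph{batches}. A batch consists of $w+2c$ left intervals, then $2w+2$ middle intervals, then $w+2c$ right intervals. By Claim 1, the span of the middle intervals of batch $i$ contains a vertex $z_i$ avoided by $2c$ chosen paths. Keep a fixed fraction of the batches for which these are the same paths $Q_1,\ldots,Q_{2c}$.

In the right intervals of batch $i$, choose distinct out-neighbours $a_{i,l}\in V(Q_l)$ of $z_i$, for $l\in[2c]$. In its left intervals, choose distinct in-neighbours $b_{i,l}\in V(Q_l)$ of $z_i$. Batch $i$ \emph{conflicts} with a later batch $j$ if $z_iz_j$ is not an edge, or if for some $l$ one of $a_{i,l},b_{i,l}$ precedes one of $a_{j,l},b_{j,l}$ on $Q_l$. By Claim 2, a batch conflicts with at most $w+4c(w+n)$ later batches. So we can greedily choose $|V(H)|$ batches without conflicts. Renumber them $1,2,\ldots$ in order.

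Identify $V(H)$ with these numbers by an ordering of width at most $c$, and map $i$ to $z_i$. Represent an edge $ij$ with $i<j$ by $z_iz_j$. To each back edge $ji$ associate the interval $[i,j]$. Each point lies in at most $2c$ of these intervals. So they can be coloured from $[2c]$ such that intervals of the same colour are disjoint. Represent a back edge $ji$ of colour $l$ by the edge $z_ja_{j,l}$, the subpath of $Q_l$ from $a_{j,l}$ to $b_{i,l}$, and the edge $b_{i,l}z_i$. Since there are no conflicts, these subpaths exist, and those of the same colour are disjoint. Hence $H\leqslant D$, a contradiction.
\end{proof}

\section{Well-quasi-ordering of closed classes}\label{sec_main}

We now combine the preceding lemmas. Constructing a bad sequence along which widths grow without bound is an idea found in K\v r\'\i\v z's work on trees with a gap condition \cite{Kriz}. Here a single diagonalisation is enough.

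\medskip
\noindent\textbf{Proof of Theorem \ref{thm_main}.}
Suppose $\mathcal C_0,\mathcal C_1,\ldots$ are closed classes with $\mathcal C_x\not\subseteq\mathcal C_y$ whenever $x<y$. For $x\geqslant 1$, the class $\mathcal C_x$ omits a member of $\mathcal C_0$. So it has bounded cutwidth by Lemma \ref{lem_CFS}. Let $c\geqslant 1$ bound the cutwidth of $\mathcal C_1$. For each $x\geqslant 2$, choose $H_x\in\mathcal C_1\setminus\mathcal C_x$.

For an infinite $X\subseteq\{2,3,\ldots\}$ with least elements $x<y$, choose $D(X)\in\mathcal C_x\setminus\mathcal C_y$. This array is bad, since $D(X^-)\in\mathcal C_y$. Replace it by the array given by Lemma \ref{lem_arrays}(2). We still have $D(X)\in\mathcal C_{\min X}$, and now no array of proper induced subdigraphs of $D$ is bad.

\medskip
\noindent\textbf{Nested arrays.}
Let $G_0(X)$ be the network with interior $D(X)$ and no stubs. Then $G_0$ is a reduced bad array. For $n\geqslant 1$, apply Lemma \ref{lem_descent} to $G_{n-1}$ and $n$. Call the results $h_n$, $G_n$ and $W_n$. Let $[N_n]^\omega$ be the domain of $G_n$, let $\theta_n$ be its size, and put $K_n(X):=U(G_n(X))$. The sets $N_n$ decrease, and
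\[
W_1(X)\supseteq K_1(X)\supseteq W_2(X)\supseteq K_2(X)\supseteq\cdots
\]
as far as these sets are defined. In particular, $W_n(X)$ is exposed in $G_j(X)$ for all $j<n$.

Choose $x_1<x_2<\cdots$ with $x_n\in N_n$. From now on, $X\subseteq\{x_1,x_2,\ldots\}$. We say $X$ has \emph{level} $n$ if $\min X=x_n$. In that case $X\subseteq N_n$, so $G_0(X),\ldots,G_n(X)$ are defined. Let $w_n$ bound the cutwidth of $\mathcal C_{x_n}$, and put
\[
q_n:=(n+2)(w_n+3)+21(\theta_0+\cdots+\theta_n),\qquad b_n:=n(q_n+1).
\]

\medskip
\noindent\textbf{Blocks.}
Let $X$ have level $n$. Fix an ordering of $D(X)$ of width at most $w_n$. We define certain intervals of $K_n(X)$, called the \emph{blocks} of $X$. If $|K_n(X)|<2h_n+3q_n$, there are no blocks. Otherwise split $K_n(X)$ into consecutive intervals
\[
E^-,\quad Y^-,\quad M,\quad Y^+,\quad E^+,
\]
where $|E^-|=|E^+|=h_n$ and $|Y^-|=|Y^+|=q_n\leqslant|M|$. By Lemma \ref{lem_descent}(2), there are $n$ edge-disjoint paths from $E^+$ to $E^-$ in $D(X)[W_n(X)]$. Choose them with minimum total length, and call them \emph{lanes}.

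For each $j<n$, apply Lemma \ref{lem_attach} to $G_j(X)$, the set $M$, and the lanes. Since $|M|-w_n\geqslant\theta_j$, we can take $E^-\subseteq L$ and $E^+\subseteq R$, so its hypotheses hold.

Scan $M$ in order, and \emph{mark} a vertex whenever it and the vertices scanned since the previous mark together meet at least $4c$ lanes. Lemma \ref{lem_exclude}, applied to $H_{x_n}$ and $D(X)[W_n(X)]$, bounds the number of these marks in terms of $n$. Afterwards, also mark the first and last vertices of $M$, and all ports obtained for all $j<n$.

A \emph{gap} is the set of vertices of $M$ strictly between two consecutive marks. Every gap meets fewer than $4c$ lanes. If a gap has more than $2b_n$ vertices, then its first $b_n$ and last $b_n$ vertices form its left and right \emph{flanks}, and the rest form a block.

In both cases, a vertex of $K_n(X)$ in no block is \emph{loose}. A \emph{unit} is a block or a single loose vertex. The units partition $K_n(X)$ into intervals. Their number is at most some $u_n\geqslant 1$ that depends on $n$ but not on $X$.

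\medskip
\noindent\textbf{Choosing $X$.}
Restrict to an infinite set of levels such that any two of them, $n<m$, satisfy:
\begin{itemize}
\item[\bf (a)] $m\geqslant(w_n+4c+1)u_n+4\theta_n$;
\item[\bf (b)] the complete digraph on $u_n+21\theta_n$ vertices is immersed in every semicomplete digraph of cutwidth at least $m$.
\end{itemize}
Here (b) uses Lemma \ref{lem_CFS}. Blocks induce proper subdigraphs of $D(X)$. So by Lemma \ref{lem_arrays}(3), the array of sequences of these subdigraphs is not bad. Choose $X$ whose blocks are immersed, in order, in distinct blocks of $X^-$.

Let $n<m$ be the levels of $X$ and $X^-$. Put $G:=G_n(X)$, $G':=G_n(X^-)$ and $\theta:=\theta_n$. These networks have the same type. We show that $G\leqslant G'$, contradicting the badness of $G_n$. Each edge from $s$ to $t$ is represented by the corresponding edge of $G'$. We identify every other stub $f$ of $G$ with the stub of $G'$ having the same number at $s$ or at $t$.

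\medskip
\noindent\textbf{Case 1: $X$ has no blocks.}
Then $|U(G)|\leqslant u_n$. Every ordering of $W_m(X^-)$ has an initial segment containing exactly $h_m$ vertices of $K_m(X^-)$. By Lemma \ref{lem_descent}(2), at least $m$ edges enter this segment. So by (b), the complete digraph on $u_n+21\theta$ vertices is immersed in $D(X^-)[W_m(X^-)]$. Its set $Z$ of branch vertices is exposed in $G'$.

Apply Lemma \ref{lem_attach} to $G'$, the set $Z$, and the paths of this immersion. Call a vertex of $Z$ \emph{clean} if it is neither a port nor an end of an immersion path sharing an edge with some $P_f$. At most $7\theta$ vertices of $Z$ are not clean.

Map $U(G)$ injectively to clean vertices, and represent interior edges by the corresponding immersion paths. Give each stub $f$ its own further clean vertex $z_f$. If $f=sv$ in $G$, then follow $P_f$ to its port, and then the immersion paths to $z_f$ and on to the image of $v$. Stubs entering $t$ are treated symmetrically. This shows that $G\leqslant G'$.

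\medskip
\noindent\textbf{Case 2: $X$ has a block.}
Then so does $X^-$. In this case the sets $E^\pm$, $Y^\pm$ and $M$, the lanes, and the gaps are those of $X^-$. The paths $P_f$ are those chosen for $X^-$ with $j=n$.

Define $\varphi$ on each block of $X$ by its immersion in a block of $X^-$. Call the gaps containing these target blocks \emph{used}. Place each loose vertex in the left flank belonging to the target of the next block of $X$. If there is no next block, place it in the right flank belonging to the target of the last block. Since $b_m\geqslant u_n(q_m+1)$, we can do this so that the order of the units is preserved, and at least $q_m$ unoccupied flank vertices of used gaps lie between the images of any two units. All branch vertices other than $s$ and $t$ lie in used gaps.

A lane is \emph{spare} if it avoids the used gaps and shares no edge with any $P_f$. By (a), the number of spare lanes is at least
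\[
m-4cu_n-3\theta\geqslant w_nu_n+\theta.
\]
The paths $P_f$ also avoid the used gaps, since their ports are marked. We represent the edges of $G$ in three groups.

{\bf (i)} An edge within a block is represented by its path in the immersion of that block.

{\bf (ii)} Let $xy$ go from an earlier unit to a later unit. If $\varphi(x)\varphi(y)$ is an edge, use it. Otherwise $\varphi(y)\varphi(x)$ is a back edge between the images of two units. There are at most $w_mu_n\leqslant w_mm$ such back edges. For each of them, choose its own unoccupied flank vertex $z$ of a used gap between $\varphi(x)$ and $\varphi(y)$, such that $\varphi(x)z$ and $z\varphi(y)$ are edges. Use this path of length two. At most $2w_m$ of the $q_m$ or more candidates lack one of the two edges, so the choice is possible.

{\bf (iii)} There remain at most $w_nu_n$ back edges between different units, and at most $\theta$ stubs. Each requires a trail from some $x\in M$ to some $y\in M$. For a back edge, $x$ and $y$ are the images of its tail and head. For a stub $f$, we use $P_f$, and the trail must join its port to the image of the interior end of $f$, in the appropriate direction.

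Give each such demand its own spare lane, running from $e^+\in E^+$ to $e^-\in E^-$. Also give it its own vertices $z^+\in Y^+$ and $z^-\in Y^-$ such that
\[
xz^+,\qquad z^+e^+,\qquad e^-z^-,\qquad z^-y
\]
are edges lying on no lane and on no $P_f$. This can be done greedily. At most $2w_m$ candidates for $z^+$ lack one of the first two edges. The lanes and the paths $P_f$ exclude at most $2(m+\theta)$ more, since each path has at most one edge leaving $x$ and one entering $e^+$. Fewer than $m$ candidates have been taken by other demands. Finally, $q_m>2w_m+3m+2\theta$. The same count applies to $z^-$. The demand is met by going from $x$ through $z^+$ to $e^+$, along the lane to $e^-$, and through $z^-$ to $y$.

The edges used in (i) lie within target blocks. Those used in (ii) have both ends in used gaps, but do not lie within a block. The trails in (iii), including the paths $P_f$, are pairwise edge-disjoint. None of their edges has both ends in used gaps, and none of their inner vertices is in a used gap. Hence all the trails are edge-disjoint, and no inner vertex of any of them is a branch vertex. So $G\leqslant G'$ in this case too.
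\qed

\medskip
It remains to derive the statement on obstructions. The argument is the standard passage from minimal classes to increasing sequences, as in \cite{PPT}.

\medskip
\noindent\textbf{Proof of Corollary \ref{coro_obs}.}
By Theorem \ref{thm_main}, there are only finitely many minimal closed classes $\mathcal M_1,\ldots,\mathcal M_r$ on which $p$ is unbounded. Moreover, every closed class on which $p$ is unbounded contains one of them.

Any two members $H$ and $H'$ of $\mathcal M_i$ are immersed in a common member. Otherwise $\mathcal M_i$ would be the union of its proper closed subclasses excluding $H$ and excluding $H'$, and $p$ would be unbounded on one of these. Since $\mathcal M_i$ is countable up to isomorphism, it is therefore generated by a sequence $D^i_1\leqslant D^i_2\leqslant\cdots$.

By monotonicity, $p$ is unbounded on $\mathcal S$ if and only if the closed class generated by $\mathcal S$ contains some $\mathcal M_i$. This happens if and only if, for some $i$, every $D^i_j$ is immersed in a member of $\mathcal S$.
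\qed

\end{document}
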